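\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}
\title{The 125 GeV SM Higgs boson decay to low-mass $\ell\bar{\ell}\gamma$ beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Higgs boson decay to a photon and a lepton pair lighter than 30 GeV is now being measured at the LHC, but its Standard Model rate is known only at the lowest, one-loop order and has no calculated uncertainty. In this work we show that, up to power corrections in the pair mass, its ratio to $\Gamma(H\to\gamma\gamma)$ is fixed to all orders by the photon vacuum polarization. At leading power we obtain the complete next-to-leading order correction in closed form, reduce its hadronic part to an integral over space-like momenta, and resum the leading and next-to-leading logarithms. For masses below 30 GeV we find the ratios $3.201(5)\%$ for electrons and $1.534(5)\%$ for muons, which lie $2.9\%$ and $5.1\%$ above the one-loop values. The uncertainty of the branching fractions is thereby reduced to that of the diphoton mode, about $3\%$, from the $6.9\%$ presently assigned.

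\vspace{5mm}\noindent PACS number(s): 12.15.Lk, 13.40.Ks, 14.80.Bn
\end{abstract}
\maketitle

\section{Introduction}

The ATLAS Collaboration has found evidence for the decay $H\to\ell\bar\ell\gamma$ ($\ell=e,\mu$) with dilepton mass below 30 GeV \cite{atlas21}. The latest combination gives a signal strength of $1.03^{+0.35}_{-0.32}$ relative to the Standard Model (SM) \cite{atlas26}. The branching fractions used there, $7.20\times10^{-5}$ for electrons and $3.42\times10^{-5}$ for muons, come from an event generator. Since no theoretical uncertainty has been calculated for them, the $6.9\%$ uncertainty of $H\to Z\gamma$ is used instead.

The decay is loop induced, and we call its one-loop amplitude the leading order (LO). This amplitude was calculated by Abbasabadi {\it et al.} \cite{abba}, by Chen, Qiao and Zhu \cite{cqz}, and in Refs.~\cite{dicus,passarino,han}. The most complete analysis is that of Kachanovich, Nierste and Ni\v{s}and\v{z}i\'c \cite{knn1,knn2}. These works leave the electromagnetic coupling undetermined: Ref.~\cite{cqz} takes $1/128$, while Ref.~\cite{knn1} takes $1/132.184$ and notes that only a next-to-leading order (NLO) calculation can settle the choice. Between $1/137$ and $1/128$ the low-mass width changes by more than $20\%$ at fixed $G_F$, and its ratio to the diphoton width by $7\%$. Firan and Stroynowski \cite{firan} inserted an effective coupling in the lowest-order conversion formula. The small QCD corrections to the top loop are known \cite{qcd}, and so are the two-loop electroweak corrections to $H\to\gamma\gamma$ \cite{actis} and $H\to Z\gamma$ \cite{zgamma}. To our knowledge there is no NLO prediction for the low-mass rate.

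Our approach builds on the study of meson Dalitz decays. The lowest-order conversion rate is due to Kroll and Wada \cite{kw}, and Lautrup and Smith \cite{ls} obtained its QED correction for a single lepton flavor. Later developments are given in Refs.~\cite{mesons}. The conversion of a photon into hadrons was related to the vacuum polarization in Ref.~\cite{ddps}, and the normalization to $H\to\gamma\gamma$ was used for quarkonium final states in Ref.~\cite{bodwin}. In the Higgs decay, three leptons and the hadrons are active together, the logarithms exceed 20, and there are electroweak diagrams without a photon pole. In this work we take all of these into account and give a prediction for each lepton flavor, with an error budget.

In Sec.~II we derive the factorization formula, the NLO corrections and the resummation. Sec.~III contains the power corrections and the numerical results, and we conclude in Sec.~IV.

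\section{Formulae}

\subsection{The factorized amplitude}

Consider $H\to\gamma(k)+X(q)$, where $X$ contains all the other final particles. We define
\begin{equation}
s=q^2,\qquad x=s/m_H^2,\qquad a=\alpha/\pi ,
\end{equation}
with $\alpha$ the coupling in the Thomson limit. At LO $\sqrt s$ is the dilepton mass, and at higher orders it includes the radiation from the pair. The masses of the light fermions are kept, but their Yukawa couplings are set to zero until Sec.~III.

For $x\ll1$ the system $X$ is a narrow jet along a light-like direction $n$, and the photon moves along the opposite direction $\bar n$. We use the power counting of soft-collinear effective theory \cite{scet}, which applies order by order in the couplings, with $\lambda=\sqrt x$. After the scales $m_H$, $m_W$, $m_Z$ and $m_t$ are integrated out, the decay is described by operators built from $H$ and gauge-invariant collinear fields. These are the transverse photon $\mathcal A$, the transverse gluon $\mathcal G$ and the fermion $\chi$. Each field and each transverse derivative counts as one power of $\lambda$. The relevant operators are selected in two steps.

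First, the leading operators have one field in each direction. At leading power, soft gauge bosons couple only through Wilson lines, which do not change the charge or the color representation of a collinear sector. The $\bar n$ sector must create a single photon, so both sectors are neutral and colorless, and their soft Wilson lines cancel. This leaves
\begin{equation}
\mathcal L=H\,\big(c\,g_\perp^{\mu\nu}+\tilde c\,\epsilon_\perp^{\mu\nu}\big)\,
\mathcal A_{n\mu}\,\mathcal A_{\bar n\nu}\;. \label{op}
\end{equation}
A charged or colored sector can produce the photon only through power-suppressed soft interactions, which cost at least $\lambda^2$ in the rate.

Secondly, since the Higgs boson has spin zero, each sector must carry helicity $\pm1$. Among the neutral combinations of order $\lambda^2$, the products $\mathcal{AA}$, $\mathcal{GG}$ and $\partial_\perp\mathcal A$ have helicity $0$ or $\pm2$, and the chirality-conserving fermion bilinears have helicity $0$. The bilinear with helicity $\pm1$ flips chirality and needs an extra factor $m_f/m_H$. Hence there is no correction of relative order $\lambda$. The $Z$ exchange, the boxes and the slope of the $H\gamma\gamma^*$ vertex first appear at order $\lambda^2$.

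The operator (\ref{op}) also describes $H\to\gamma\gamma$. In light-cone gauge $\mathcal A$ is the transverse photon field $A_\perp$, which we normalize on shell. Writing the diphoton amplitude as $\mathcal M_\mu\varepsilon^{*\mu}$, we have, up to a phase,
\begin{equation}
\mathcal M(\gamma X)=\mathcal M_\mu\langle X|A_\perp^\mu|0\rangle
=\mathcal M_\mu\,\frac{D(s)}{s}\,J^\mu_{X\perp}\;,\qquad D(s)=\frac1{1-\Delta(s)}\;.
\end{equation}
Here $\Delta$ is the vacuum polarization, with $\Delta(0)=0$, and $J_X$ is the one-photon irreducible matrix element of the electromagnetic current. The optical theorem gives
\begin{equation}
\sum_X(2\pi)^4\delta^4(q-p_X)\,J_X^\mu J_X^{\nu*}=\frac{2\alpha}{3}\,r(s)\,(q^\mu q^\nu-s\,g^{\mu\nu})\;,
\qquad r(s)=-\frac3\alpha\,\im\Delta(s+i0)\;.
\end{equation}
Since $q_\perp=0$, the transverse part of this tensor is proportional to the polarization sum of a real photon. The phase space of $X$ supplies $ds/2\pi$, and the diphoton width $\Gamma_{\gamma\gamma}$ contains a symmetry factor $1/2$. Therefore
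\begin{equation}
\frac{d\Gamma(H\to\gamma X)}{ds}=\Gamma_{\gamma\gamma}\,\frac{2a}{3}\,\frac{r(s)}{s}\,|D(s)|^2\,\big[1+O(x)\big]\;, \label{fact}
\end{equation}
where the remainder may contain logarithms. All electroweak and QCD corrections to $c$ and $\tilde c$ are contained in $\Gamma_{\gamma\gamma}$. Note that the collinear matrix element has not been expanded in $\alpha_s$.

To select a flavor, we keep the part $r_\ell$ of $r$ in which both currents attach to the same loop of the lepton $\ell$. By Furry's theorem, a lepton loop carrying only one of the currents must have at least three further photons, and such diagrams are of relative order $\alpha^3$. Thus $r_\ell$ counts the primary pair with all its radiation, and the flavor assignment is unambiguous at our accuracy. The integrated ratio is
\begin{equation}
R_\ell\equiv\frac{\Gamma(H\to\ell\bar\ell\gamma;\,s<M^2)}{\Gamma_{\gamma\gamma}}=\frac{2a}{3}\,(I_\ell+P)\;,\qquad
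I_\ell=\int_0^{M^2}\frac{ds}{s}\,r_\ell(s)\,|D(s)|^2\;, \label{master}
\end{equation}
where $P=O(M^2/m_H^2)$ is the power correction.

\subsection{The NLO corrections}

Let $W(s)$ be analytic in $|s|\le M^2$ apart from the positive real axis, real for $s<0$, and zero at $s=0$. As in finite-energy sum rules \cite{shankar}, we deform the path from $0$ to $M^2+i0$ into the negative axis followed by a semicircle. The imaginary and real parts give
\begin{align}
\int_0^{M^2}\frac{ds}{s}\,\im W(s)&=-\int_0^\pi d\phi\;\re W(M^2e^{i\phi})\;, \label{imid}\\
\int_0^{M^2}\frac{ds}{s}\,\re W(s)&=\int_0^{M^2}\frac{dQ^2}{Q^2}\,W(-Q^2)+\int_0^\pi d\phi\;\im W(M^2e^{i\phi})\;. \label{reid}
\end{align}
If $W$ is linear in $\ln(-s)$ on the circle, the last term equals $-(\pi^2/2)\,dW/d\ln Q^2$.

The lowest-order vacuum polarization is $\Delta^{(1)}=(a/3)\sum_f h_f+\Delta_h$, where $f=e,\mu,\tau$ and $\Delta_h$ is the hadronic part. The lepton loop and its spectral function are averages over sharp thresholds,
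\begin{equation}
h_f(s)=\big\langle\ln(1-s/s_f)\big\rangle\;,\qquad r_f^{(0)}(s)=\big\langle\theta(s-s_f)\big\rangle\;,\qquad s_f=\frac{m_f^2}{y(1-y)}\;, \label{thr}
\end{equation}
with $\langle\cdots\rangle=\int_0^1dy\,6y(1-y)(\cdots)$. The moments we need follow from the Euler beta function:
\begin{equation}
\langle s_f\rangle=6m_f^2\;,\qquad
\Big\langle\ln\frac{s_f}{m_f^2}\Big\rangle=\frac53\;,\qquad
V\equiv\Big\langle\Big(\ln\frac{s_f}{m_f^2}-\frac53\Big)^2\Big\rangle=\frac{31}{9}-\frac{\pi^2}{3}\;.
\end{equation}
For $M\gg m_\ell$ the LO result is then $I_\ell=L_\ell$, where
\begin{equation}
L_f=\ln\frac{M^2}{m_f^2}-\frac53\;.
\end{equation}
At NLO we have $r_\ell=r_\ell^{(0)}+a\,r_\ell^{(1)}$ and $|D|^2=1+2\,\re\Delta^{(1)}$. The corrections fall into three groups: 1) real and virtual photons attached to the pair, 2) lepton loops in the propagator, and 3) hadrons in the propagator.

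For the first group we need only the asymptotic form of the two-loop vacuum polarization \cite{ks},
\begin{equation}
\Delta_\ell^{(2)}(s)=a^2\Big[\frac14\ln\frac{-s}{m_\ell^2}+\zeta_3-\frac5{24}\Big]\;,\qquad |s|\gg m_\ell^2\;. \label{twoloop}
\end{equation}
Applying Eq.~(\ref{imid}), which accounts for the whole threshold region, we obtain
\begin{equation}
\int_0^{M^2}\frac{ds}{s}\,r_\ell^{(1)}=\frac34L_\ell+3\zeta_3+\frac58\;. \label{phot}
\end{equation}

The second group contributes $(2a/3)\sum_fT_{\ell f}$. With Eq.~(\ref{thr}), and independent averages over $s_\ell$ and $s_f$,
\begin{equation}
T_{\ell f}=\int_0^{M^2}\frac{ds}{s}\,r_\ell^{(0)}\,\re h_f
=\re\Big\langle\Li\Big(\frac{s_\ell}{s_f}\Big)-\Li\Big(\frac{M^2}{s_f}\Big)\Big\rangle\;.
\end{equation}
We now use $\re[\Li(z)+\Li(1/z)]=\pi^2/3-\frac12\ln^2z$ for $z>0$. The second dilogarithm, including its sign, gives $(L_f^2+V)/2-\pi^2/3$. The first vanishes for $m_\ell\ll m_f$ and equals $\pi^2/3-V-(L_f-L_\ell)^2/2$ for $m_\ell\gg m_f$. For $\ell=f$, symmetrizing the two averages gives $\pi^2/6-V/2$. Hence
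\begin{equation}
T_{\ell f}=\begin{cases}
\frac12L_f^2+\frac{31}{18}-\frac{\pi^2}{2}\;, & m_\ell\ll m_f\;,\\[1mm]
\frac12L_\ell^2-\frac{\pi^2}{6}\;, & \ell=f\;,\\[1mm]
L_\ell L_f-\frac12L_\ell^2-\frac{31}{18}+\frac{\pi^2}{6}\;, & m_\ell\gg m_f\;.
\end{cases} \label{T}
\end{equation}
The largest omitted term is $6m_\tau^2/M^2$ in $T_{\ell\tau}$, which changes $I_\ell$ by $3\times10^{-5}$ at $M=30$ GeV.

The third group contributes $2\langle\int_{s_\ell}^{M^2}(ds/s)\,\re\Delta_h\rangle$. We extend the integral down to zero and apply Eq.~(\ref{reid}), so that the resonances need not be integrated over. For $M$ well above the $b\bar b$ threshold the extended integral is
\begin{equation}
K=\int_0^{M^2}\frac{dQ^2}{Q^2}\,\Delta_h(-Q^2)-\frac{\pi^2}{2}\,\frac{d\Delta_h(-Q^2)}{d\ln Q^2}\bigg|_{Q=M}\;. \label{K}
\end{equation}
In the added interval $\Delta_h(s)\simeq-s\Delta_h'$, where $\Delta_h'$ is the slope in $Q^2$ at zero. Removing this interval changes $K$ into $K+6m_\ell^2\Delta_h'$, a shift below $1\%$ for the muon and negligible for the electron.

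Adding the three groups, we obtain the complete NLO results at leading power,
\begin{align}
I_e^{\rm NLO}&=L_e+a\Big[\frac{L_e^2+L_\mu^2+L_\tau^2}{3}+\frac34L_e+3\zeta_3-\frac{7\pi^2}{9}+\frac{631}{216}\Big]+2K\;, \label{Ie}\\
I_\mu^{\rm NLO}&=L_\mu+a\Big[\frac23L_eL_\mu+\frac{L_\tau^2}{3}+\frac34L_\mu+3\zeta_3-\frac{\pi^2}{3}+\frac58\Big]+2K+12m_\mu^2\Delta_h'\;. \label{Imu}
\end{align}

As a check, we keep one lepton, take $M$ to be the mass of the decaying particle, and insert the weight $(1-x)^3$ of a pointlike Dalitz decay. The weight subtracts
\begin{equation}
\int_0^1\frac{dx}{x}\,\big[1-(1-x)^3\big]\Big[\frac34+\frac23(L_\ell+\ln x)\Big]=\frac{11}{8}+\frac{11}{9}L_\ell-\frac{85}{54}
\end{equation}
from the coefficient of $a$ in $I_\ell$. The correction to $R_\ell$ then becomes
\begin{equation}
a^2\Big[\frac89\ln^2\frac{M}{m_\ell}-\frac{19}{9}\ln\frac{M}{m_\ell}+2\zeta_3-\frac{2\pi^2}{27}+\frac{137}{81}\Big]\;,
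\end{equation}
which is the result of Ref.~\cite{ls} for $\pi^0\to e^+e^-\gamma$.

\subsection{Resummation of the higher orders}

Let $L$ denote any of the large logarithms, and count $\Delta_h\sim aL$. The leading terms of $I_\ell$ are $L(aL)^n$ and the next-to-leading ones are $(aL)^n$. Since $|D|^2$ is not analytic, we split it as
\begin{equation}
|D|^2=\re D^2+2\,(\im D)^2\;,\qquad S_\ell\equiv2\int_0^{M^2}\frac{ds}{s}\,r_\ell\,(\im D)^2\;. \label{split}
\end{equation}
Equation (\ref{reid}) applies to the first term to all orders. The second term is positive and starts at order $a^2L$.

For $s\gg m_\ell^2$, the function $r_\ell$ is free of mass logarithms when expressed through the running coupling $\alpha D$. Equation (\ref{twoloop}) therefore implies $r_\ell=1+\frac34a\,\re D+O(a^2)$. The part of $r_\ell\,\re D^2$ beyond NLO is thus $r_\ell^{(0)}\,\re w$ to next-to-leading logarithmic accuracy, with
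\begin{equation}
w=D^2-1-2\Delta^{(1)}+\frac{3a}{4}\,(D^3-1)\;. \label{w}
\end{equation}
Here $D$ contains the lepton loops through two loops. Next we replace $\ln s_\ell$ in Eq.~(\ref{thr}) by its mean $\ln Q_\ell^2$, where $Q_\ell^2=e^{5/3}m_\ell^2$, and rotate the contour. Both the spread of $\ln s_\ell$ and the arc at the lower end multiply $dw/d\ln Q^2$ at $Q_\ell$, which is of order $a^2L$. We find
\begin{equation}
I_\ell=I_\ell^{\rm NLO}+\int_{Q_\ell^2}^{M^2}\frac{dQ^2}{Q^2}\,w(-Q^2)-\frac{\pi^2}{2}\,\frac{dw}{d\ln Q^2}\bigg|_{Q=M}+S_\ell+O\big(a^2L\,(aL)^n\big)\;. \label{res}
\end{equation}
The upper arc and $S_\ell$ are formally of the order of the remainder. We keep them because they are enhanced by $\pi^2$ and by the number of active fermions.

For a single lepton, the full space-like integrand $D^2(1+\frac34aD)$ equals $(3/a)\,dD/d\ln Q^2$ by the two-loop renormalization group equation. Its integral thus reproduces, to this accuracy, the exact sum rule obtained from Eq.~(\ref{imid}) with $W=D-1$.

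The separation (\ref{split}) also isolates the narrow vector mesons. Near such a state $D$ contains $Z_Vm_V^2/(m_V^2-s-im_V\Gamma_V)$, with $|Z_V|=3\Gamma(V\to e^+e^-)/(\alpha m_V)$. The square of this term integrates to zero in $\re D^2$, so the whole peak lies in $S_\ell$. It adds $2|Z_V|\,Br(V\to\ell\bar\ell)$ to $R_\ell$, which is the cascade $H\to\gamma V\to\gamma\ell\bar\ell$. The interference of the resonance with the continuum remains in the space-like integrals.

\section{The numerical calculation}

All numbers below are hand evaluations of the displayed formulae or are taken from the references.

\subsection{Input parameters and physical conditions}

We use
\begin{align}
&\alpha=1/137.036,\quad m_H=125.09~{\rm GeV},\quad m_Z=91.188~{\rm GeV},\nonumber\\
&m_e=0.510999~{\rm MeV},\quad m_\mu=0.105658~{\rm GeV},\quad m_\tau=1.777~{\rm GeV}\;,
\end{align}
and $M=30$ GeV as in Refs.~\cite{atlas21,atlas26}. Then $L_e=20.294$, $L_\mu=9.631$ and $L_\tau=3.986$. The cut is imposed on $s$ only. The resulting rate is the one needed to normalize an event sample whose QED shower conserves probability. The quarkonium peaks are not counted as signal. The largest of them, the $J/\psi$, would add $9\times10^{-5}$ to $R_\ell$.

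For the hadronic input we take the space-like parametrization of Burkhardt and Pietrzyk \cite{bp}, $\Delta_h(-Q^2)=A+B\ln(1+CQ^2)$. In each range of Table \ref{tab:had}, the integral in Eq.~(\ref{K}) has the primitive $A\ln Q^2-B\,\Li(-CQ^2)$. This gives
\begin{equation}
K=0.08507-0.01452=0.0706(25)\;,\qquad \Delta_h'=0.0092~{\rm GeV}^{-2}\;.
\end{equation}
We have assigned a $3\%$ error to the integral, more than twice the relative error quoted in Ref.~\cite{bp} at the $Z$ mass.

\begin{table}[htb]
\caption{\label{tab:had} The hadronic parameters of Ref.~\cite{bp} and the contributions to the integral in Eq.~(\ref{K}).}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$Q$ (GeV) & $A$ & $B$ & $C$ (GeV$^{-2}$) & Integral\\ \hline
0--0.7 & 0 & 0.0023092 & 3.99254 & 0.00326\\
0.7--2 & 0 & 0.0022333 & 4.21918 & 0.00917\\
2--4 & 0 & 0.0024402 & 3.24967 & 0.01116\\
4--10 & 0 & 0.0027340 & 2.09951 & 0.02227\\
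10--30 & 0.0010485 & 0.0029431 & 1 & 0.03921\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{The power corrections}

The term $P$ is the same for both flavors. At LO it is contained in the known one-loop amplitude, and we extract it from Ref.~\cite{knn2}, where that amplitude is split into a $Z$-pole term and a nonresonant term. Neglecting a small cross term discussed below, we write
\begin{equation}
P^{\rm LO}=\int_0^{M^2}\frac{ds}{s}\Big\{(1-x)^3\Big[1+\kappa x+(z_L+z_R)\,\eta+\frac{z_L^2+z_R^2}{2}\,\eta^2\Big]-1\Big\}\;,\qquad
\eta=\frac{s}{s-m_Z^2}\;. \label{P}
\end{equation}
Here $z_{L,R}$ are the $Z$-pole residues for the two lepton chiralities in units of the photon-pole residue, and $\kappa$ is the slope of the nonresonant term.

At one loop $\Gamma_{\gamma\gamma}=G_F\alpha^2m_H^3F^2/(128\sqrt2\pi^3)$, with $F=-6.49$ from the $W$ and top loops. With the inputs of Ref.~\cite{knn2}, including its value of $\alpha$, this width is 9.82 keV. The photon-pole residue is $e\alpha|F|/(2\pi v)=9.79\times10^{-6}$ GeV$^{-1}$, where $v=246.2$ GeV. The $Z$ residues in Eq.~(15) of that paper then give
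\begin{equation}
z_L=1.194\;,\qquad z_R=-0.961\;.
\end{equation}
The signs are those of the ratio of the $Z$ coupling of the lepton to its charge, since the $W$ loop dominates both residues. With these values the $\eta^2$ term reproduces the resonant width $3.33\times10^{-4}$ keV for cut 6 in Table I of Ref.~\cite{knn2}.

The same table gives nonresonant widths of $3.78\times10^{-2}$ keV for $10<\sqrt s<40$ GeV and $1.75\times10^{-2}$ keV for $20<\sqrt s<40$ GeV. Both lepton-photon masses are there required to exceed $0.1m_H$, which replaces $(1-x)^3$ by $(0.99-x)^3$. The photon pole alone yields $3.819\times10^{-2}$ and $1.787\times10^{-2}$ keV. The two differences correspond to $\kappa=-0.32(4)$ and $-0.38(5)$, where the errors are those of rounding. We adopt $\kappa=-0.35(5)$. The four terms in Eq.~(\ref{P}) are then
\begin{equation}
P^{\rm LO}=-0.168-0.018-0.024+0.007=-0.203\;.
\end{equation}

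Beyond LO, the first and largest term is purely kinematic and is multiplied by $r_\ell|D|^2$. This factor equals $1.092$ at the logarithmic mean $s\simeq0.37M^2$ of the integrand. We apply it to the three small terms as well and obtain
\begin{equation}
P=-0.222(20)\;.
\end{equation}
The error is an estimate with four sources:
\begin{itemize}
\item Replacing the on-shell $\sin^2\theta_W=0.223$ by an effective value near $0.233$ in the vector coupling of the lepton changes $P$ by $0.009$. We take this as the size of the unknown NLO power corrections.
\item The error of $\kappa$ contributes $0.003$.
\item The omitted product of the $Z$ pole and the nonresonant slope is of order $M^4/(m_H^2m_Z^2)$, for which we allow $0.003$.
\item The $b$, $c$ and $\tau$ loops add $2N_cQ_f^2(m_f^2/m_H^2)\ln^2(-s/m_f^2)$ to the $s$ dependence of $F$, for which we allow $0.005$.
\end{itemize}

\subsection{Numerical results and discussions}

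Table \ref{tab:w} lists $\Delta$ and $w$ at five points equally spaced in $\ln Q^2$ between $Q_\mu$ and $M$. Simpson's rule gives $0.0256$ for the integral in Eq.~(\ref{res}). For electrons, the interval below $Q_\mu$ adds $0.0013$. The arc term is $-0.0083$. For the continuum part of $S_\ell$ we use $\im D\simeq-\pi\,dD/d\ln Q^2$, which gives $0.004$. We assign the full size of this last term as the error of all contributions beyond NLO.

\begin{table}[htb]
\caption{\label{tab:w} The space-like vacuum polarization and the function $w$ of Eq.~(\ref{w}).}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$Q$ (GeV) & 0.243 & 0.810 & 2.70 & 9.00 & 30\\ \hline
$10^3\,\Delta(-Q^2)$ & 9.3 & 15.1 & 23.9 & 34.9 & 47.4\\
$10^3\,w(-Q^2)$ & 0.37 & 0.85 & 1.99 & 4.15 & 7.61\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[htb]
\caption{\label{tab:res} The contributions to $I_\ell+P$ and the ratios $R_\ell$ for $M=30$ GeV. The errors are added linearly.}
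\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $e^+e^-\gamma$ & $\mu^+\mu^-\gamma$\\ \hline
LO & 20.294 & 9.631\\
NLO, photons and leptons & 0.436 & 0.334\\
NLO, hadrons & 0.141(5) & 0.142(5)\\
Beyond NLO & 0.023(4) & 0.021(4)\\
Power corrections & $-0.222(20)$ & $-0.222(20)$\\ \hline
Sum & 20.672(29) & 9.906(29)\\ \hline
$R_\ell$ (\%), one loop with $\alpha=1/137.036$ & 3.111 & 1.460\\
$R_\ell$ (\%), one loop with $\alpha=1/132.184$ & 3.225 & 1.514\\
$R_\ell$ (\%), one loop with $\alpha=1/128$ & 3.331 & 1.563\\
$R_\ell$ (\%), this work & 3.201(5) & 1.534(5)\\ \hline
\end{tabular}
\end{center}
\end{table}

The results are collected in Table \ref{tab:res}:
\begin{equation}
R_e=3.201(5)\%\;,\qquad R_\mu=1.534(5)\%\;. \label{final}
\end{equation}
They exceed the one-loop values in the Thomson scheme by $2.9\%$ and $5.1\%$. No single choice of the coupling in the one-loop formula reproduces both, because the correction depends on the pair mass. Averaged over the resonances, it grows from $2\%$ near the muon threshold to $10\%$ at 30 GeV. The terms beyond NLO are about $4\%$ of the NLO correction, so the series converges well.

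To obtain branching fractions we use $Br(H\to\gamma\gamma)=2.27\times10^{-3}$ \cite{yr4}, which includes the two-loop electroweak and QCD corrections and has an uncertainty of about $3\%$. Then
\begin{equation}
Br(H\to e^+e^-\gamma)=7.27(22)\times10^{-5}\;,\qquad
Br(H\to\mu^+\mu^-\gamma)=3.48(10)\times10^{-5}\;.
\end{equation}
These values are $0.9\%$ and $1.8\%$ above those used in Ref.~\cite{atlas26}. Their error comes almost entirely from the diphoton branching fraction, and it cancels in a measurement of the ratio of the two modes.

Finally, the muon Yukawa coupling generates the tree amplitude given in Ref.~\cite{cqz}. For $x\ll1$, its interference with the photon pole and its square would add to $I_\mu$
\begin{equation}
\int_{4m_\mu^2}^{M^2}\frac{ds}{s}\,\ln\frac{1+\beta}{1-\beta}
\left[\frac{24\pi m_\mu^2}{\alpha F\,m_H^2}+\frac32\,\frac{\Gamma_{\mu\mu}}{\Gamma_{\gamma\gamma}}\,x\right]\simeq-0.071+0.085\;,
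\end{equation}
where $\beta=(1-4m_\mu^2/s)^{1/2}$ and $\Gamma_{\mu\mu}/\Gamma_{\gamma\gamma}\simeq0.096$. The two terms nearly cancel, leaving about $0.15\%$ of the muon rate. They are not included in Eq.~(\ref{final}), since the experimental signal is defined as the loop-induced decay.

\section{Conclusions}

In this paper the decays $H\to e^+e^-\gamma$ and $H\to\mu^+\mu^-\gamma$ at low dilepton mass have been calculated beyond the one-loop order. At leading power they factorize into the diphoton width and a function of the vacuum polarization. The NLO corrections are given in Eqs.~(\ref{Ie}) and (\ref{Imu}), and the leading and next-to-leading logarithms are summed in Eq.~(\ref{res}). The hadronic effects enter through space-like integrals, which can be taken from $e^+e^-$ data or from lattice QCD.

For masses below 30 GeV, the ratios to $H\to\gamma\gamma$ are now predicted to about $0.2\%$ for electrons and $0.3\%$ for muons. This removes the $7\%$ ambiguity of the one-loop ratios and supplies the theoretical uncertainty that the LHC measurement has lacked.

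The calculation is not a complete two-loop result over the Dalitz plot. The power corrections are taken at one loop, and the estimate of their higher orders dominates our error. A prediction of similar precision between the photon and $Z$ poles would require the two-loop electroweak box diagrams.

\end{document}
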